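\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\oX}{\overline{X}}
\newcommand{\oD}{\overline{D}}
\newcommand{\lkd}{\overline{\kappa}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ \ }
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}
\newtheorem{lem}{Lemma}

\begin{document}
\title{A short proof of the equivariant classification of Gorenstein open log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Miyanishi--Zhang classification of Gorenstein open log del Pezzo surfaces with a finite group action of invariant Picard number one. One Diophantine equation gives the numerical invariants. A Koszul complex then shows that the surface, unless it is a plane, a quadric or a double plane, has an equation $uv=\varphi(x^p,y^q)$. The $43$ configurations and the groups are read off from the equations.
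\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Consider a normal projective rational surface $\oX$, a reduced divisor $\oD$ on it, and a finite group $G$ of automorphisms of the pair. The ground field $k$ is algebraically closed of characteristic zero. We write $f:X\to\oX$ for the minimal resolution and $D$ for the proper transform of $\oD$. The reduced exceptional divisor is $\Delta+A$, where $\Delta$ is the part lying over $\oD$. Put $K=K_{\oX}$ and $d=K^2$.

\head{Hypothesis (H)}{\em The singular points of $\oX$ are rational double points, $\oD$ is nonzero, and the pair is log terminal. Moreover $\rho(\oX/G)=1$, and $\lkd(\oX\setminus\oD)=\kappa(X,K_X+D+\Delta)$ equals $-\infty$.}
\medskip

In this setting log terminality has the following local meaning (cf.\ \cite[Theorem 4.15]{KM}). At a point of $\oD$, either $\oX$ is smooth and $\oD$ has a node, or in formal coordinates
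\begin{equation}\label{local}
(\oX,\oD)\cong(\BA^2,\{w=0\})/\mu_m,\qquad \varepsilon\cdot(z,w)=(\varepsilon z,\varepsilon^{-1}w),\qquad m\ge1 .
\end{equation}
We call $m$ the {\em order} of the point. Over it lies a chain of $m-1$ $(-2)$-curves. The curve $D$ meets an end of the chain, and that end has coefficient $1-1/m$ in $f^*\oD$.

Miyanishi and Zhang \cite{MZ2} proved that under (H) either $\oX$ is a plane or a quadric, or $2\le d\le 6$ and $D+\Delta+A$ is one of $43$ configurations, their Figures 1--43. Our aim is to prove this by finding equations for the pairs. We first describe the pairs that occur.

\begin{center}
{\bf Table 1}\\[2mm]
\begin{tabular}{c|c|c|c|c|c|c}
type & $d$ & $(m_1,m_2)$ & $(a_x,a_y)$ & weights of $x,y,u,v$ & $(p,q)$ & $e$\\ \hline
1 & 6 & $(1,2)$ & $(3,3)$ & $1,1,1,2$ & $(1,1)$ & 3\\
2 & 6 & $(1,3)$ & $(2,4)$ & $1,2,1,3$ & $(2,1)$ & 2\\
3 & 5 & $(1,5)$ & $(2,3)$ & $2,3,1,5$ & $(3,2)$ & 1\\
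4 & 4 & $(2,2)$ & $(2,2)$ & $1,1,2,2$ & $(1,1)$ & 4\\
5 & 6 & $(2,3)$ & $(1,5)$ & $1,5,2,3$ & $(5,1)$ & 1\\
6 & 4 & $(2,4)$ & $(1,3)$ & $1,3,2,4$ & $(3,1)$ & 2\\
7 & 3 & $(3,3)$ & $(1,2)$ & $1,2,3,3$ & $(2,1)$ & 3\\
8 & 3 & $(2,6)$ & $(1,2)$ & $1,2,1,3$ & $(4,2)$ & 1\\
9 & 2 & $(4,4)$ & $(1,1)$ & $1,1,2,2$ & $(2,2)$ & 2\\
10 & 2 & $(3,6)$ & $(1,1)$ & $1,1,1,2$ & $(3,3)$ & 1
\end{tabular}
\end{center}

Fix a row of Table 1 and put $T=k^*\times\mu_{\gcd(p,q)}$. Let $k^*$ act on $\BA^4$ with the listed weights, and let $\varepsilon\in\mu_{\gcd(p,q)}$ send $(x,y,u,v)$ to $(x,\varepsilon y,\varepsilon^{-1}u,\varepsilon v)$. Let $\varphi(s,t)$ be a nonzero binary form of degree $e$, with $s\nmid\varphi$ if $p>1$ and $t\nmid\varphi$ if $q>1$. Set
\[
\oX=\bigl(\{uv=\varphi(x^p,y^q)\}\setminus\{0\}\bigr)/T,\qquad C_x=\{x=0\},\qquad C_y=\{y=0\}.
\]
Take either $\oD=C_x$ with $s^2\nmid\varphi$, or $\oD=C_y$ with $t^2\nmid\varphi$. When $a_x=a_y$ we always take $C_x$. These are the pairs of {\em types $1$--$10$}. We denote by $e_1,\dots,e_r$ the multiplicities of the zeros of $\varphi$ in $\BP^1$.

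For a pair of {\em type $11$}, $\oX$ is the double cover of $\BP^2$ branched along a line and a reduced cubic which meet in exactly three points, and $\oD$ is the reduced inverse image of the line.

\head{Theorem A}{\em Under Hypothesis (H), one of the following holds.
\begin{enumerate}
\item[\rm(1)] $d\ge8$, and the pair is $\BP^2$ with a line or a reduced conic; or a smooth quadric with a hyperplane section; or a quadric cone with a hyperplane section missing the vertex; or a quadric cone for which $D$, on the Hirzebruch surface $X=\Sigma_2$, is a fibre, a section of square $4$, or the sum of a fibre and a section of square $2$.
\item[\rm(2)] The pair is of one of the types $1$--$10$, and the partition $[e_1\dots e_r]$ appears in Table $2$. The divisor $\Delta$ consists of chains $\Delta_1,\Delta_2$ of lengths $m_1-1,m_2-1$, and $A$ consists of chains of lengths $e_j-1$. If $\oD=C_x$ (resp.\ $C_y$) is irreducible, then $D\cong\BP^1$ and $D^2=a_x-2$ (resp.\ $a_y-2$). Otherwise $D=D_1+D_2$, where $D_i\cong\BP^1$ meets $\Delta_i$, $D_1\cdot D_2=1$ and $D_i^2=(p+q)/m_i-2$.
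\item[\rm(3)] The pair is of type $11$. Then $d=2$, $D$ is a $(-1)$-curve, $\Delta$ consists of three disjoint curves, and $A$ has Dynkin type $D_4$, $A_3$, $3A_1$, $2A_1$, $A_2$, $A_1$ or is empty.
\end{enumerate}}

\begin{center}
{\bf Table 2}\\[2mm]
{\small
\begin{tabular}{c|l|l|l}
type & $\oD=C_x$ irreducible & $\oD=C_y$ irreducible & $\oD$ reducible\\ \hline
1 & $[3]_{20}$, $[111]_{21}$ & & \\
2 & $[2]_{14}$, $[11]_{16}$ & $[2]_{17}$, $[11]_{18}$ & \\
3 & $[1]_{15}$ & $[1]_{19}$ & \\
4 & $[4]_{32}$, $[31]_{33}$, $[22]_{34}$, & & $[1111]_4$, $[31]_5$, $[211]_6$\\
  & $[211]_{35}$, $[1111]_{36}$ & & \\
5 & $[1]_{22}$ & $[1]_{41}$ & $[1]_1$\\
6 & $[2]_{23}$, $[11]_{25}$ & $[2]_{42}$, $[11]_{43}$ & \\
7 & $[3]_{26}$, $[21]_{27}$, $[111]_{28}$ & $[3]_{38}$, $[21]_{39}$, $[111]_{40}$ & $[21]_2$, $[111]_3$\\
8 & $[1]_{24}$ & $[1]_{37}$ & \\
9 & $[2]_{30}$, $[11]_{31}$ & & \\
10 & $[1]_{29}$ & &
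\end{tabular}}
\end{center}

\head{Remark}(1) The proof in \cite{MZ2} separates cases according to $D^2$ and the lengths of the chains. It studies $\BP^1$-fibrations in each case and uses the classifications of Gorenstein del Pezzo surfaces of Picard number one and two \cite{MZ1,Ye}. Some of the groups are treated by Mordell--Weil lattices. None of this is needed here. Parts (1) and (3) of our Lemma 1 follow Lemmas 2 and 3 of \cite{MZ2}, and the system $|-K_X-D|$ is already used in Lemma 8 there.

\smallskip\noindent
(2) The closest work in method is that of Cheltsov and Prokhorov \cite[\S3]{CP}. They obtain weighted equations for del Pezzo surfaces with divisible anticanonical class by restricting a section ring to an elliptic curve. Our surfaces with $3\le d\le6$ occur in their list, several with the same equations. Hypersurfaces $uv=F(x,y)$ also appear in \cite{HP,RS}. Lifting a section from the boundary, as in Lemma 4, is Shokurov's method of constructing complements (see \cite{Pr}). The ring of Lemma 5 is built as in \cite{ADHL}, and the numerical use of proportionality is familiar in Picard number one \cite{KeM}.

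\smallskip\noindent
(3) A subscript in Table 2 is the number of the figure of \cite{MZ2} with the same $d$, $D$, $\Delta$ and $A$, as described in the text of that paper. The table has $36$ entries. The seven cases of Theorem A (3) are Figures 7--13, in this order. The figures also display $(-1)$-curves and singular fibres, which are recovered in Lemmas 6 and 7.
\medskip

Next we attach a group $M$ of automorphisms to each of our pairs. For types 1--10 it is induced by the maps sending $(x,y,u,v)$ to
\[
(\lambda x,\,y,\,\nu u,\,\nu'v)\qquad\mbox{or, if $m_1=m_2$,}\qquad(\lambda x,\,y,\,\nu v,\,\nu'u),
\]
where $\lambda,\nu,\nu'\in k^*$ and $\varphi(\lambda^ps,t)=\nu\nu'\varphi(s,t)$. It permutes the zeros of $\varphi$ by $(s:t)\mapsto(\lambda^ps:t)$. The maps of the first kind form a subgroup $M_0$.

For type 11, write $\oX\setminus\oD$ as $z^2=c(x,y)$, where $c$ has leading form $x^3+y^3$. Let $\lambda\in k^*$ act on $\BA^3$ by $(\lambda^2x,\lambda^2y,\lambda^3z)$. Let $S_3$ be generated by $(y,x,z)$ and $(\omega x,\omega^2y,z)$, with $\omega$ a primitive cube root of unity. Then $M$ is the stabilizer of the surface in $k^*\times S_3$.

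\head{Theorem B}{\em
\begin{enumerate}
\item[\rm(1)] If (H) holds and $d\le7$, the coordinates can be chosen so that $G\subset M$.
\item[\rm(2)] For types $1$--$10$, a finite group $G\subset M$ satisfies (H) if and only if either $G\subset M_0$ and $G$ is transitive on the zeros of $\varphi$, or every zero is fixed by some element of $G\setminus M_0$. For type $11$, it satisfies (H) if it contains the covering involution or if $A$ has type $D_4$.
\item[\rm(3)] Every pair in Theorem A (2), (3) admits a group satisfying (H), provided that $\varphi=s^e-t^e$ in the cases numbered $18$, $21$, $43$. In particular, all $43$ configurations occur.
\end{enumerate}}

\head{Theorem C}{\em If (H) holds and $d\le7$, then $G$ is soluble. It embeds in $k^*\times S_3$ for type $11$. For types $4,7,9$ a subgroup of index at most two embeds in $(k^*)^2$, and for the other types $G$ itself does. Conversely, every finite group of triangular automorphisms of $\BP^2$ is isomorphic to the group of a triple satisfying (H) with $d=4$.}
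\medskip

Besides (\ref{local}) and elementary surface theory, we quote two facts about a projective surface $\oX$ with rational double points.
\begin{enumerate}
\item[(V)] Let $L$ be a Weil divisor. Then $H^i(\oX,L)$ is dual to $H^{2-i}(\oX,K-L)$ \cite[Theorem 5.71]{KM}, and it vanishes for $i>0$ if $L-K$ is ample \cite[Theorem 1-2-5]{KMM}.
\item[(W)] If $-K$ is ample and $K^2=2$, then $|-K|$ defines a finite double cover of $\BP^2$ branched along a reduced quartic \cite{De,HW}.
\end{enumerate}

\section{Geometric structure of the pair $(\oX,\oD)$}

Hypothesis (H) is in force in Lemmas 1--5. The {\em degree} of a Weil divisor $L$ is the integer $-K\cdot L$. Since $X$ is rational, a numerically trivial Cartier divisor on $\oX$ is principal.

\begin{lem}
\begin{enumerate}
\item[\rm(1)] The divisors $\oD$, $-(K+\oD)$ and $-K$ are ample and numerically proportional.
\item[\rm(2)] $H^1(\oX,L)=0$ for every Weil divisor $L$ numerically proportional to $K$.
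\item[\rm(3)] Either $\oD\cong\BP^1$, or $\oD$ consists of two copies of $\BP^1$ meeting in one node, each containing at most one singular point of $\oX$. If $m_P$ denotes the order of $P$, then
\[
-(K+\oD)\cdot\oD=2-\sum_{P\in\oD\cap{\rm Sing}\,\oX}\Bigl(1-\frac1{m_P}\Bigr).
\]
\end{enumerate}
\end{lem}

\Proof
(1) The space $(\Cl(\oX)\otimes\Q)^G$ is a line containing $K$, $\oD$ and an ample class. So $\oD$ is ample and $K+\oD\sim_\Q c\oD$ for some $c$. If $c\ge0$, then $K_X+D+\Delta\ge f^*(K+\oD)$ has an effective multiple, contrary to (H).

(2) If $L$ has nonnegative degree, then $L-K$ is ample and (V) applies to $L$. Otherwise it applies to $K-L$.

(3) For a component $C$ of $\oD$, adjunction on $X$ gives
\[
0>(K+\oD)\cdot C=2p_a(C)-2+C\cdot(\oD-C)+\sum_{P\in C\cap{\rm Sing}\,\oX}\Bigl(1-\frac1{m_P}\Bigr).
\]
Hence $C\cong\BP^1$ and $C\cdot(\oD-C)\le1$. If equality holds, the last sum has at most one term. The ample divisor $\oD$ is connected, so it has the stated shape. Summing over the components gives the formula.
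\QED

Let $a$ and $b$ be the degrees of $\oD$ and $-(K+\oD)$. They are positive integers with $a+b=d$. If $\oD$ contains at most two singular points of $\oX$, let $m_1\le m_2$ be their orders, a missing point being counted with order $1$.

\begin{lem}
One of the following holds.
\begin{enumerate}
\item[\rm(i)] $(m_1,m_2;\{a,b\})$ is $(1,1;\{3,6\})$, $(1,1;\{4,4\})$ or $(1,2;\{2,6\})$.
\item[\rm(ii)] $(m_1,m_2)$ and $\{a,b\}=\{a_x,a_y\}$ are given by a row of Table $1$.
\item[\rm(iii)] $a=b=1$, and $\oD$ contains exactly three singular points of $\oX$, all of order $2$.
\end{enumerate}
\end{lem}

\Proof
By Lemma 1 we have $\oD\equiv-\frac adK$, so $-(K+\oD)\cdot\oD=ab/(a+b)\ge\frac12$. If there are at least three singular points on $\oD$, Lemma 1 (3) bounds the same number above by $\frac12$, and equality gives (iii). Otherwise that number is $1/m_1+1/m_2$, and we obtain
\begin{equation}\label{main}
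\Bigl(\frac1{m_1}+\frac1{m_2}\Bigr)\Bigl(\frac1a+\frac1b\Bigr)=1 .
\end{equation}
If both factors equal $1$, all four integers equal $2$, which is type 4. If not, one factor exceeds $1$, so one of the two pairs is $\{1,n\}$. The other pair $\{i,j\}$ then satisfies
\[
\frac1i+\frac1j+\frac1{n+1}=1 .
\]
Thus $(i,j,n+1)$ is a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and the two pairs are
\[
(1,1\,|\,3,6),\quad(1,1\,|\,4,4),\quad(1,2\,|\,2,6),\quad(1,2\,|\,3,3),\quad(1,3\,|\,2,4),\quad(1,5\,|\,2,3).
\]
Taking $(m_1,m_2)$ on the left gives (i) and types 1--3. Taking it on the right gives types 5--10.
\QED

Two of the three cases are settled at once.

\begin{lem}
In case {\rm(i)} the pair is as in Theorem A (1). In case {\rm(iii)} it is of type $11$.
\end{lem}

\Proof
If $d=9$, then $\oX=\BP^2$ and $\oD$ is a line or a conic. If $d=8$, then $X=\Sigma_n$ with $n\le2$. For $a=4$ the curve $\oD$ avoids the singular locus and $-K\sim2\oD$. This excludes $n=1$ and makes $\oD$ a hyperplane section of a quadric. For $a=2$ or $6$, the curve $\Delta$ is the minimal section of $\Sigma_2$, and $D\sim\Phi$ or $D\sim\Delta+3\Phi$, where $\Phi$ is a fibre. As $\Delta\not\subset D$, these are the listed cases.

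In case (iii) the divisor $K+2\oD$ is Cartier and numerically trivial. So $2\oD$ is the pull-back of a line under the double cover (W), and this line is a component of the branch quartic. The three singular points on $\oD$ correspond bijectively to the points where the line meets the residual cubic.
\QED

In Lemmas 4 and 5 we treat case (ii). Choose a $G$-stable set of two points $P_1,P_2\in\oD$ of orders $m_1,m_2$, one on each component if $\oD$ is reducible. There is a choice to make only when $m_1=1$. In that case $m_2>1$, so $G$ fixes $P_2$. Remove from $\oD$ the point $P_2$ or, if $\oD$ is reducible, the component through $P_2$. What remains is a $G$-stable affine line, and we take for $P_1$ the barycentre of an orbit.

\begin{lem}
There is a $G$-stable divisor $B\in|-K-\oD|$ which meets $\oD$ only at $P_1$ and $P_2$, and which is given at each $P_i$ by $z=0$ in suitable coordinates {\rm(\ref{local})}.
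\end{lem}

\Proof
There is a $G$-equivariant exact sequence
\[
0\to\SO(-K-2\oD)\to\SO(-K-\oD)\to\mathcal N\to0,\qquad
\mathcal N=\omega_{\oD}^{-1}\Bigl(-\sum_{m_i>1}P_i\Bigr).
\]
At smooth points of $\oX$ this is adjunction. At a point of order $m>1$, the sections of the middle sheaf are the invariant bivectors $h(z,w)\,\partial_z\wedge w\partial_w$. Their images $h(z,0)\partial_z$ form the module $k[[z^m]]\,z\partial_z$ of vector fields on $\oD$ vanishing at the point, as required.

The subsheaf $\omega_{\oD}^{-1}(-P_1-P_2)$ of $\mathcal N$ has degree zero on every component, hence is trivial. Its sections form a $G$-stable line. By Lemma 1 (2) and complete reducibility, this line lifts to a $G$-stable line in $H^0(\oX,-K-\oD)$. Let $B$ be the corresponding divisor. It misses $\oD\setminus\{P_1,P_2\}$. At $P_i$ its equation $h$ has the same character as $z$, and $h(z,0)$ has a simple zero. So we may take $h$ as the new coordinate $z$.
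\QED

We record three properties of Table 1, each checked by inspection. Here $\widehat T$ is the character group of $T$, and $[x],[y],[u],[v]$ are the characters of the coordinates.
\begin{enumerate}
\item[(T1)] $pa_x=qa_y$ and $p+q={\rm lcm}(m_1,m_2)$.
\item[(T2)] $\widehat T$ is generated by $[x],[y]$ with the single relation $p[x]=q[y]$, and $[u]+[v]=ep[x]$.
\item[(T3)] $\widehat T/\Z[u]$ and $\widehat T/\Z[v]$ have orders $m_1$ and $m_2$, and $[x]+[y]$ vanishes in both.
\end{enumerate}

\begin{lem}
In case {\rm(ii)} the pair is of one of the types $1$--$10$, with $\{C_x,C_y\}=\{\oD,B\}$.
\end{lem}

\Proof
{\em The ring.} Rename $\oD$ and $B$ as $C_x$ and $C_y$ so that their degrees are $a_x$ and $a_y$, with $C_x=\oD$ if $a=b$. Let $\Gamma\subset\Cl(\oX)$ be the subgroup they generate. Since $C_x+C_y\sim-K$, all classes in $\Gamma$ are Cartier away from $P_1,P_2$. The divisor $iC_x-jC_y$ is Cartier at $P_l$ exactly when $m_l\mid i+j$, and it is numerically trivial exactly when $ia_x=ja_y$. By (T1) it is principal exactly when $(i,j)\in\Z(p,q)$. So (T2) identifies $\Gamma$ with $\widehat T$. By (T3), the classes Cartier at $P_1$ form $\Z[u]$, and those Cartier at $P_2$ form $\Z[v]$.

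Choose $\zeta\in k(\oX)$ with $\dv\zeta=pC_x-qC_y$. For the class $L$ of $iC_x+jC_y$ put
\[
R_L=H^0(\oX,iC_x+jC_y)\,x^iy^j\ \subset\ k(\oX)[x^{\pm1},y^{\pm1}]/(x^p-\zeta y^q).
\]
This depends only on $L$. In the ring $R=\bigoplus_{L\in\Gamma}R_L$, the elements $x,y$ are the sections defining $C_x,C_y$, and a product of nonzero homogeneous elements is nonzero. Apart from $R_0=k$, only classes of positive degree contribute.

\smallskip
{\em The generators.} For $L\in\Gamma$ consider the Koszul complex
\[
0\to\SO(L+K)\to\SO(L-C_x)\oplus\SO(L-C_y)\to\SO(L)\to\bigoplus_{L\ {\rm Cartier\ at}\ P_i}k(P_i)\to0 .
\]
It is exact away from $P_1,P_2$, where $C_x$ and $C_y$ are disjoint. By Lemma 4, its completion at $P_i$ is a $\mu_{m_i}$-eigenspace of the Koszul resolution of $k$ over $k[[z,w]]$, so it is exact there too. The last map takes the constant term of a section, which we call its value at $P_i$. Values are multiplicative, and they vanish if $L$ is not Cartier at $P_i$.

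Let $L$ have positive degree. The first two terms have no $H^1$ by Lemma 1 (2), and $H^2(L+K)=0$ by (V). Hence the complex stays exact on global sections:
\[
\bigl(R/(x,y)\bigr)_L\cong\bigoplus_{L\ {\rm Cartier\ at}\ P_i}k(P_i).
\]
Choose $u\in R_{[u]}$ with nonzero value at $P_1$ and zero value at $P_2$, and choose $v\in R_{[v]}$ the other way round. Then $uv\in(x,y)$, and the elements $1,u^n,v^n$ $(n\ge1)$ form a basis of $R/(x,y)$. By induction on the degree, they generate $R$ as a $k[x,y]$-module.

\smallskip
{\em The relation.} Express $uv$ in these generators, with coefficients in $(x,y)$. As $\deg u\le\deg v$, no power $v^n$ with $n\ge2$ occurs. Thus
\[
uv=v\,h(x,y)+h_1(x,y,u).
\]
After replacing $u$ by $u-h$ this reads $uv=u\,h_2(x,y,u)+F(x,y)$. After replacing $v$ by $v-h_2$ it reads $uv=F(x,y)$. Here $F\ne0$, and $F=\varphi(x^p,y^q)$ with $\deg\varphi=e$ by (T2).

So $R$ is a quotient of the three-dimensional domain $k[x,y,u,v]/(uv-F)$. It contains the anticanonical ring of $\oX$, which has dimension three, so it equals that domain. Since $-K$ is ample and $\Z K$ has finite index in $\Gamma$, we get $\oX=(\Spec R\setminus\{0\})/T$.

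\smallskip
{\em The conditions on $\varphi$.} All classes in $\Gamma$ are Cartier on the affine surface $\oX\setminus C_y$, so $\Spec R[1/y]$ is a $T$-torsor over it. If $s\mid\varphi$, this torsor contains the point $(0,1,0,0)$, whose stabilizer has order $p$. Hence $p=1$. If moreover $\oD=C_x$, then $\oD$ has two branches at the image of this point. So $\oX$ and the torsor are smooth there, which means $s^2\nmid\varphi$. The same argument applies to $t$.
\QED

It remains to read the geometry from the equations. The next two lemmas do not assume (H). For types 1--10 write $\varphi=\prod\ell_j^{e_j}$ with pairwise non-proportional linear forms $\ell_j$, and put
\[
E_{1j}=\{v=\ell_j(x^p,y^q)=0\},\qquad E_{2j}=\{u=\ell_j(x^p,y^q)=0\}.
\]
Let $P_1$ and $P_2$ be the images of $(0,0,1,0)$ and $(0,0,0,1)$, so that $P_i\in E_{ij}$. Curves and their proper transforms get the same name.

\begin{lem}
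Let $(\oX,\oD)$ be any pair of one of the types $1$--$10$.
\begin{enumerate}
\item[\rm(1)] $\oX$ is a normal rational surface, and all the conditions in (H) not involving $G$ hold. The degree $d$ is as in Table $1$, and $D+\Delta+A$ has the shape described in Theorem A (2).
\item[\rm(2)] $E_{21},\dots,E_{2r}$ form a basis of $\Cl(\oX)\otimes\Q$.
\item[\rm(3)] The negative curves on $X$ outside $\Delta+A$ are the following $(-1)$-curves: $C_x$ if $a_x=1$, $C_y$ if $a_y=1$, and the $E_{ij}$ with $m_i=p+q$. The curves $C_x,C_y$ meet opposite ends of each nonempty chain $\Delta_i$. If $m_i=p+q$, the $E_{ij}$ meet the $p$-th curve of $\Delta_i$, counted from $C_x$, in distinct points. The curves $E_{1j},E_{2j}$ meet opposite ends of the $j$-th chain of $A$, or each other if $e_j=1$.
\end{enumerate}
\end{lem}

\Proof
(1) Setting $u=1$ and eliminating $v$, we see from (T3) that $\{u\ne0\}$ is $\BA^2_{x,y}/\mu_{m_1}$, with the action (\ref{local}) and origin $P_1$. Likewise $\{v\ne0\}$ is $\BA^2_{x,y}/\mu_{m_2}$.

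By (T2), the map $(x^p:y^q)$ from $\BA^2\setminus\{0\}$ to $\BP^1$ is a $T$-torsor, except over $s=0$ if $p>1$ and over $t=0$ if $q>1$. These exceptional points are not zeros of $\varphi$. Away from them,
\[
\pi=(x^p:y^q):\ \oX\setminus\{P_1,P_2\}\to\BP^1
\]
is therefore \'etale locally the family of affine conics $uv=\varphi$. Over an exceptional point the reduced fibre is a quotient of a smooth conic. So the reducible fibres have closures $E_{1j}+E_{2j}$. The only points outside the two charts are the points $E_{1j}\cap E_{2j}$, where $\oX$ has the local equation $uv=\xi^{e_j}$. This gives rationality, the singularities, the shape of $\oD$, and log terminality.

On the cone we have $\frac{dx}x\wedge\frac{dy}y\wedge\frac{du}u=-\frac{dx}x\wedge\frac{dy}y\wedge\frac{dv}v$. Contracting with the Euler field gives a $2$-form on $\oX$ which in each chart is a nonzero constant multiple of $dx\wedge dy/xy$. Hence $-K\sim C_x+C_y$. Both curves are ample, so $-(K+\oD)$ is ample and $\lkd(\oX\setminus\oD)=-\infty$.

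We have $pC_x\sim qC_y$ and $C_x\cdot C_y=1/m_1+1/m_2$. By (T1) and (\ref{main}), the degrees of $C_x,C_y$ are therefore $a_x,a_y$, with sum $d$. If $E_{ij}\not\subset C_y$, the chart at $P_i$ gives $E_{ij}\cdot C_y=p/m_i$. Since $-K\equiv\frac{p+q}pC_y$, the degree of $E_{ij}$ is $(p+q)/m_i$. If $E_{ij}\subset C_y$, use $C_x$ instead. Adjunction now gives the self-intersection numbers of the components of $D$.

(2) The chart $\{u\ne0\}$ has finite class group and only constant units, and its complement is $\bigcup_jE_{2j}$.

(3) As $-K$ is ample and $d\ge2$, adjunction and the Hodge index theorem show that the curves in question are the irreducible curves of degree one, and that they are $(-1)$-curves. Each is stable under the $k^*$-action $(x,y,\nu u,\nu^{-1}v)$. This action preserves the fibres of $\pi$ and has finitely many fixed points, so each such curve is a component of a fibre. An irreducible fibre other than $C_x,C_y$ has degree $pa_x\ge2$. The list now follows from the degrees found in (1).

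On the minimal resolution of $\BA^2/\mu_m$, the function $x^n/y^{m-n}$ is a coordinate on the $n$-th exceptional curve counted from $\{x=0\}$. Taking $m=p+q$ and $n=p$ gives the incidences along $\Delta_i$. Those along $A$ come from the equation $uv=\xi^{e_j}$.
\QED

Singular fibres consist of negative curves. So the graph in (3) displays all singular fibres of every $\BP^1$-fibration on $X$.

\begin{lem}
A pair of type $11$ has a rational underlying surface, satisfies the conditions in (H) not involving $G$, and is as described in Theorem A (3).
\end{lem}

\Proof
The double cover formula gives $-K\sim2\oD$ and $d=2$. So $-(K+\oD)$ is ample and $D^2=-1$. The three crossings of the line and the cubic give points of order $2$. A reduced cubic is three concurrent lines, a conic with a tangent, a triangle, a conic with a secant, or a cuspidal, nodal or smooth cubic. These give the seven types of $A$ in the stated order.

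Let $\Delta_3$ lie over one of the three crossings, chosen on a line of the cubic if there is one. The lines through that point give a $\BP^1$-fibration $|2D+\Delta_1+\Delta_2|$ with $2$-section $\Delta_3$. In particular $X$ is rational.
\QED

The other singular fibres of this fibration are also visible. A line of the pencil contained in the cubic gives a double $(-1)$-curve together with the part of $A$ over that line. Every other singular fibre has two $(-1)$-curves of multiplicity one. It is thus a chain, whose $(-2)$-curves, if any, lie over one singular point of the cubic. Since $\rho(X)=8$, the number of chains without $(-2)$-curves is $0,1,0,2,1,2,4$ in the seven cases.

\section{Determination of the group $G$}

We first show that $G$ respects the coordinates, and then compute the invariant Picard number.

\begin{lem}
If (H) holds and $d\le7$, then $G\subset M$ in suitable coordinates.
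\end{lem}

\Proof
For types 1--10 use the coordinates of Lemma 5. An element $g\in G$ preserves $C_x$ and $C_y$, so $g^*\zeta=\lambda^p\zeta$ for some $\lambda\in k^*$. Hence $g^*$ extends to a graded automorphism of $R$ with $x\mapsto\lambda x$ and $y\mapsto y$. The images $u',v'$ of $u,v$ satisfy $u'v'=F(\lambda x,y)$.

Give the domain $R$ a second grading in which $x,y,u,v$ have weights $0,0,1,-1$. The product $u'v'$ is homogeneous for it, hence so are $u'$ and $v'$. Each of them is therefore of the form $u^nh(x,y)$ or $v^nh(x,y)$, with $h$ homogeneous for $\Gamma$. They generate the algebra $R/(x,y)=k[u,v]/(uv)$, so they are scalar multiples of $u,v$ in some order. If $u$ and $v$ are exchanged, then $[u]=[v]$ and $m_1=m_2$. Thus $g\in M$.

For type 11, $G$ acts on the anticanonical plane and preserves the line and the cubic. It has a fixed point in the affine plane complementary to the line. Choose coordinates centred there such that $c$ has leading form $x^3+y^3$. Then $g\in G$ is linear in $x,y$ and permutes the three factors of $x^3+y^3$ up to scalars. So it acts on $x,y$ as $\alpha\sigma$ with $\alpha\in k^*$ and $\sigma\in S_3$. It multiplies $c$ by $\alpha^3$, hence $z$ by some $\beta$ with $\beta^2=\alpha^3$. Thus $g=(\beta/\alpha,\sigma)\in k^*\times S_3$.
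\QED

\begin{lem}
For a pair of one of the types $1$--$10$, let $G\subset M$ be finite. Let $n$ be the number of $G$-orbits of zeros of $\varphi$ whose stabilizers lie in $M_0$. Then $\rho(\oX/G)=n$ if $G\subset M_0$, and $\rho(\oX/G)=n+1$ otherwise.
\end{lem}

\Proof
Put $V=(\Cl(\oX)\otimes\Q)/\Q K$, so that $\rho(\oX/G)=1+\dim V^G$. The divisors $\sum e_jE_{2j}$ and $E_{1j}+E_{2j}$ are cut out by $u$ and by $\ell_j(x^p,y^q)$. As $\widehat T$ has rank one, they vanish in $V$. Elements outside $M_0$ exchange the two families of curves $E_{1j}$ and $E_{2j}$. So Lemma 6 (2) gives
\[
V\cong\bigl(\Q^r/\Q(e_1,\dots,e_r)\bigr)\otimes\chi ,
\]
where $\Q^r$ is the permutation representation on the zeros, and $\chi:G\to\{\pm1\}$ has kernel $G\cap M_0$. The invariants of $\Q^r\otimes\chi$ have dimension $n$. The line that is factored out consists of invariants exactly when $\chi$ is trivial.
\QED

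\noindent{\bf Proof of Theorem A.}\quad
By Lemmas 2, 3 and 5--7, only Table 2 remains to be justified. Recall that $C_x$ is reducible exactly when $s\mid\varphi$, which requires $p=1$, and similarly for $C_y$. When $\oD$ is reducible, the corresponding zero of $\varphi$ is simple.

If $m_1=m_2$, Table 2 lists every partition of $e$ compatible with these rules.

If $m_1\ne m_2$, then $G\subset M_0$ by Lemma 8, and $G$ is transitive on the zeros by Lemma 9. So the $e_j$ are all equal. As $e\le3$, the partition is $[e]$ or $[1\dots1]$. If $\oD$ is reducible, its simple zero is fixed by $G$, so $e=1$. The only row with $e=1$ and $1\in\{p,q\}$ is type 5. This gives Table 2.
\QED

\noindent{\bf Proof of Theorem B.}\quad
Assertion (1) is Lemma 8. For types 1--10, assertion (2) follows from Lemmas 6 and 9. For type 11 it follows from Lemma 7, because the quotient by the covering involution is $\BP^2$, and $\rho(\oX)=8-3-4=1$ when $A$ has type $D_4$.

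For (3), take the covering involution for type 11, the involution $u\leftrightarrow v$ if $m_1=m_2$, and the trivial group if $r=1$. The remaining cases are those numbered $16,18,21,25,43$. In cases $16$ and $25$ we have $\oD=C_x$, $q=1$ and $e=2$. A substitution $y\mapsto y+\gamma x^p$ with $\gamma\in k$, followed by a rescaling, brings $\varphi$ to $s^2-t^2$. So $\varphi=s^e-t^e$ in all five cases. Multiplication of $x$ by a primitive $ep$-th root of unity then generates a subgroup of $M_0$ which is transitive on the zeros.
\QED

\noindent{\bf Proof of Theorem C.}\quad
The group $M_0$ acts faithfully on the chart $\BA^2/\mu_{m_1}$ through its two-dimensional torus. Together with Lemma 8, this proves the first part.

In characteristic zero a finite triangular group has no nontrivial unipotent element, so it embeds in the diagonal torus $(k^*)^2$. For type 6 with $\varphi=t^2$ and $\oD=C_x$, we have $d=4$ and $r=1$, and $M_0$ is a two-dimensional torus. All its finite subgroups satisfy (H) by Theorem B (2).
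\QED

\head{Remark}(1) Theorem B (3) covers every smooth rational surface $X$ which carries one of the $43$ configurations, has the corresponding degree, and has no further $(-2)$-curve. Indeed, the numerical data give $(K\cdot\oD)^2=K^2\,\oD^2$, so $\oD\equiv-\frac adK$ by the Hodge index theorem. This divisor is ample because all $(-2)$-curves have been contracted. Lemmas 2--5 use the assumptions on $\rho$ and $\lkd$ only through Lemma 1 (1). They therefore apply with $G$ trivial, and the pair is of one of the types 1--11.

\smallskip\noindent
(2) The proviso in Theorem B (3) cannot be dropped. In cases $18$, $21$ and $43$, the $p$-th curve of $\Delta_2$ meets $D$ and the other negative curves in four points, whose cross-ratio varies with $\varphi$. By Theorem B (1) and (2), a group satisfying (H) exists only if $\varphi=s^e-t^e$ in suitable coordinates. For these three figures, the converse statement in \cite[Theorem B (2)]{MZ2} must thus be read as the existence of a suitable pair.

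\begin{thebibliography}{99}
\bibitem{ADHL}
I. Arzhantsev, U. Derenthal, J. Hausen and A. Laface, Cox rings, Cambridge Stud. Adv. Math. {\bf 144}, Cambridge Univ. Press, 2015.

\bibitem{CP}
I. Cheltsov and Yu. Prokhorov, Del Pezzo surfaces with infinite automorphism groups, Algebr. Geom. {\bf 8} (2021), 319--357; arXiv:2007.14202.

\bibitem{De}
M. Demazure, Surfaces de Del Pezzo II--V, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. {\bf 777}, Springer, 1980.

\bibitem{HP}
P. Hacking and Yu. Prokhorov, Smoothable del Pezzo surfaces with quotient singularities, Compos. Math. {\bf 146} (2010), 169--192.

\bibitem{HW}
F. Hidaka and K. Watanabe, Normal Gorenstein surfaces with ample anti-canonical divisor, Tokyo J. Math. {\bf 4} (1981), 319--330.

\bibitem{KMM}
Y. Kawamata, K. Matsuda and K. Matsuki, Introduction to the minimal model problem, Adv. Stud. Pure Math. {\bf 10} (1987), 283--360.

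\bibitem{KeM}
S. Keel and J. McKernan, Rational curves on quasi-projective surfaces, Mem. Amer. Math. Soc. {\bf 140} (1999), no. 669.

\bibitem{KM}
J. Koll\'ar and S. Mori, Birational geometry of algebraic varieties, Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{MZ1}
M. Miyanishi and D.-Q. Zhang, Gorenstein log del Pezzo surfaces of rank one, J. Algebra {\bf 118} (1988), 63--84.

\bibitem{MZ2}
M. Miyanishi and D.-Q. Zhang, Equivariant classification of Gorenstein open log del Pezzo surfaces with finite group actions, J. Math. Soc. Japan {\bf 56} (2004), 215--245; arXiv:math/0311138.

\bibitem{Pr}
Yu. Prokhorov, Lectures on complements on log surfaces, MSJ Memoirs {\bf 10}, Math. Soc. Japan, 2001.

\bibitem{RS}
R. R\u{a}sdeaconu and I. \c{S}uvaina, ALE Ricci-flat K\"ahler surfaces and weighted projective spaces, arXiv:1301.4727.

\bibitem{Ye}
Q. Ye, On Gorenstein log del Pezzo surfaces, Japan. J. Math. {\bf 28} (2002), 87--136.
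\end{thebibliography}
\end{document}
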